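\documentclass[a4paper,11pt]{amsproc}
\usepackage{amssymb,amsmath,amsthm,lmodern}
\usepackage[T1]{fontenc}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\twr}{\mathrm{twr}}
\newcommand{\PG}{\mathrm{PG}}

\title{Multicolor vector space Ramsey numbers via Schur's argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bishnoi and Kucheriya proved that the multicolor vector space Ramsey number $R_2(t;k)$ is at most $\twr_{r-1}(c_tk\log k)$, where $r=2^{t-1}$, using simplex codes and the Erd\H{o}s--Rado bound on hypergraph Ramsey numbers.
We give a short, self-contained proof that needs only the Cauchy--Schwarz inequality and a union bound.
It also shows that
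$$R_2(t;k)\leq \twr_{t-1}(12k^2\log k),$$
so the height of the tower drops from exponential to linear in $t$.
For $t=2$, the proof is Schur's original argument.
Together with a known count of affine subspaces, it also answers a question of Bishnoi and Kucheriya over $\F_3$.
\end{abstract}

\maketitle

\section{Introduction}
We consider colorings of the binary projective space $\PG(n-1,2)$.
Its points are the nonzero vectors of $\F_2^n$, and its $(t-1)$-flats are the sets $W\setminus\{0\}$, where $W$ is a vector subspace of dimension $t$.
The multicolor vector space Ramsey number $R_2(t;k)$ is the smallest $n$ for which these points cannot be colored with $k$ colors without creating a monochromatic $(t-1)$-flat.
We take logarithms to base two, and write $\twr_1(x)=x$ and $\twr_{i+1}(x)=2^{\twr_i(x)}$.

Graham, Leeb, and Rothschild~\cite{GLR} showed that these numbers, and their analogs $R_q(t;k)$ over other finite fields, are finite.
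The work of Taylor~\cite{Taylor} bounds $R_2(t;k)$ by a tower of height $2k(t-1)$, which Frederickson and Yepremyan~\cite{FY} lowered to $(k-1)(t-1)+1$.
Bishnoi and Kucheriya recently obtained a height that does not depend on $k$.

\begin{Theorem}[{\cite[Theorem~1.1]{BK}}]\label{thm:BK}
Let $t\geq2$ and $r=2^{t-1}$. There is a constant $c_t>0$ such that
\[R_2(t;k)\leq\twr_{r-1}(c_tk\log k)\qquad\text{for all }k\geq2.\]
\end{Theorem}

Their proof uses the simplex code to pass to a coloring of a complete $r$-uniform hypergraph, and the estimate itself then comes from the theorem of Erd\H{o}s and Rado~\cite{ER}.
In this paper, we prove Theorem~\ref{thm:BK}, with $c_t=4$, by a direct induction on $t$.
The proof involves no codes or hypergraphs and quotes no other result.
It also gives the following bound, which is stronger for every $t\geq3$.

\begin{Theorem}\label{thm:main}
For all $k,t\geq2$,
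\[R_2(t;k)\leq\twr_{t-1}(12k^2\log k).\]
\end{Theorem}

The ingredients are classical.
For $t=2$, our iteration is that of Schur~\cite{Schur}.
Enlarging a monochromatic subspace by a coset of the same color is a standard step (compare \cite{Taylor,FY}).
The idea of working with the difference sets of all large color classes at once comes from Bergelson's density version of Schur's theorem~\cite{Bergelson}.
Translates of all the color classes are also tracked together in the density increment arguments of \cite{CP,Sanders,HP}.
In particular, Sanders~\cite{Sanders} combines this with an induction on the dimension and Gowers' inverse theorem to bound Rado numbers in the integers.
What we add is the observation that a count of affine cubes lets Schur's iteration run in every dimension, at a polynomial cost in density for each color.

Let $\chi_2(t;n)$ be the least number of colors in a coloring of $\PG(n-1,2)$ with no monochromatic $(t-1)$-flat~\cite{BCR}, and let $\log^{(i)}$ denote the logarithm applied $i$ times.
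If $k\geq2$ and $12k^2\log k\leq\log^{(t-2)}n$, then Theorem~\ref{thm:main} gives $R_2(t;k)\leq n$, that is, $\chi_2(t;n)>k$.
This yields the following improvement of \cite[Theorem~1.3]{BK}.

\begin{Theorem}
For every $t\geq3$ and all sufficiently large $n$,
\[\chi_2(t;n)\geq\left(\frac{\log^{(t-2)}n}{12\log^{(t-1)}n}\right)^{1/2}.\]
\end{Theorem}

Section~\ref{sec2} contains the count of cubes, and Section~\ref{sec3} the proofs of Theorems~\ref{thm:BK} and~\ref{thm:main}.
In Section~\ref{sec4}, we treat the ternary field and pose a question.

\section{Background and a counting lemma}\label{sec2}
The \emph{density} of a set $X\subseteq\F_2^n$ is $\mu(X)=|X|/2^n$.
For vectors $d_1,\dots,d_m$ and $I\subseteq[m]$, we write $d_I=\sum_{i\in I}d_i$, so that $d_\emptyset=0$.
We need the well-known counting form of Szemer\'edi's cube lemma~\cite{Szemeredi} (see \cite{FY} for the binary setting), and we include its usual proof.

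\begin{Lemma}\label{lem:cube}
Let $X\subseteq\F_2^n$, and let $x,d_1,\dots,d_m\in\F_2^n$ be independent and uniformly random. Then
\[\Pr\big(x+d_I\in X\text{ for all }I\subseteq[m]\big)\geq\mu(X)^{2^m}.\]
\end{Lemma}

\begin{proof}
Call this probability $p_m$, so $p_0=\mu(X)$.
For $m\geq1$, let $Y$ be the set of all $y$ such that $y+d_I\in X$ for every $I\subseteq[m-1]$.
The event in question says that $x$ and $x+d_m$ both lie in $Y$.
Given $d_1,\dots,d_{m-1}$, these two vectors are independent and uniform.
Hence $p_m=\mathbb{E}[\mu(Y)^2]\geq(\mathbb{E}[\mu(Y)])^2=p_{m-1}^2$ by the Cauchy--Schwarz inequality.
\end{proof}

\section{Main result}\label{sec3}
The idea is to keep a dense set $X$ that has a translate inside each of several color classes, and to add one class at a time.
If $X$ contains a large affine subspace, then by induction its directions include a monochromatic $t$-dimensional subspace $W$.
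The color of $W$ must be a new one, as otherwise a coset of $W$ has the same color and we gain a dimension.
Since $X$ contains many cubes, many of its differences lie in new classes, and so a large part of $X$ can be translated into one of them.

\begin{Theorem}\label{thm:step}
Let $t\geq1$, suppose that $m=R_2(t;k)$ is finite, and put $M=2^m-1$.
If $\chi_2(t+1;n)\leq k$, then
\[n\leq(k+1)M^k\log\big((k+1)M\big).\]
\end{Theorem}

\begin{proof}
Let $A_1,\dots,A_k$ be the classes of a coloring of $\PG(n-1,2)$ with no monochromatic $t$-flat, and regard $A_0=\{0\}$ as one more class.
Say that a set \emph{fits} in a class if some translate of it is contained in that class.

Fix $X\subseteq\F_2^n$ with $|X|\geq2$, and call a class \emph{new} if $X$ does not fit in it.
In particular, $A_0$ is new.
Let $X'$ be a largest set of the form $(y+X)\cap A$, where $y\in\F_2^n$ and $A$ is a new class.
Then $X'$ fits in $A$, and also in every class in which $X$ fits.
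We will show that
\begin{equation}\label{eq:loss}
\mu(X')\geq\frac{\mu(X)^M}{(k+1)M}.
\end{equation}

Suppose that $x+d_I\in X$ for all $I\subseteq[m]$.
We claim that some $d_I$ with $I\neq\emptyset$ lies in a new class.
If not, then none of these vectors is zero, so $d_1,\dots,d_m$ span a space of dimension $m=R_2(t;k)$.
This space has a $t$-dimensional subspace $W$ with $W\setminus\{0\}\subseteq A_i$ for some $i\geq1$, and $A_i$ is not new.
Since $x+W\subseteq X$ and $X$ fits in $A_i$, some coset $v+W$ is contained in $A_i$.
As $0\notin A_i$, we have $v\notin W$.
Thus $W\cup(v+W)$ is a $(t+1)$-dimensional subspace whose nonzero vectors all lie in $A_i$, a contradiction.

Now choose $x,d_1,\dots,d_m$ independently and uniformly at random.
By Lemma~\ref{lem:cube}, the claim, and a union bound,
\[
\mu(X)^{M+1}\leq\sum_{I\neq\emptyset}\ \sum_{A\text{ new}}\Pr\big(x\in X\text{ and }d_I\in(x+X)\cap A\big)\leq M(k+1)\,\mu(X)\,\mu(X'),
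\]
where the last step holds because each such $d_I$ is uniform and independent of $x$.
This proves~\eqref{eq:loss}.

Finally, start with $X_0=\F_2^n$, and let $X_{j+1}=X_j'$ for as long as $|X_j|\geq2$.
Each $X_j$ is nonempty by~\eqref{eq:loss} and fits in at least $j$ classes.
So the process ends after some $\ell\leq k+1$ steps, with $|X_\ell|=1$.
The numbers $L_j=\log(1/\mu(X_j))$ satisfy $L_0=0$ and $L_{j+1}\leq ML_j+\log((k+1)M)$.
Therefore
\[n=L_\ell\leq(1+M+\dots+M^k)\log\big((k+1)M\big)\leq(k+1)M^k\log\big((k+1)M\big).\qedhere\]
\end{proof}

Theorems~\ref{thm:BK} and~\ref{thm:main} now follow by solving the recursion.

\begin{Corollary}
For all $k,t\geq2$, we have $R_2(t;k)\leq\twr_{t-1}(12k^2\log k)$ and $R_2(t;k)\leq\twr_{r-1}(4k\log k)$, where $r=2^{t-1}$.
\end{Corollary}

\begin{proof}
Since $R_2(1;k)=1$, Theorem~\ref{thm:step} with $M=1$ gives
\[R_2(2;k)\leq1+(k+1)\log(k+1)\leq4k\log k,\]
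which settles $t=2$.
For $m\geq2$ and $M=2^m-1$, both $k+1$ and $\log((k+1)M)$ are at most $k+m\leq km$. As $km\geq4$, we get
\begin{equation}\label{eq:estimate}
1+(k+1)M^k\log\big((k+1)M\big)\leq(km)^2\,2^{km}\leq2^{2km}.
\end{equation}
Hence $R_2(t+1;k)\leq2^{2kR_2(t;k)}$ for all $t\geq2$.
Since $3k\leq2^{2k}$, the numbers $a_t=3kR_2(t;k)$ satisfy $a_{t+1}\leq2^{a_t}$ for $t\geq2$, and $a_2\leq12k^2\log k$.
This proves the first bound.

As $12k^2\log k\leq k^7\leq2^{4k\log k}$, the first bound is at most $\twr_t(4k\log k)$.
The second bound follows, because $t\leq2^{t-1}-1$ for $t\geq3$.
\end{proof}

\section{Conclusion}\label{sec4}
Bishnoi and Kucheriya~\cite[Question~4.2]{BK} asked whether $R_3(t;k)$ is also bounded by a tower in $k$ whose height depends only on $t$.
Our argument shows that it is, although here we need an outside result in place of Lemma~\ref{lem:cube}.
If $X\subseteq\F_3^n$ has density $\mu(X)=|X|/3^n$ and $x,d_1,\dots,d_m\in\F_3^n$ are independent and uniform, then
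\[\Pr\Big(x+\sum_{i=1}^m\lambda_id_i\in X\text{ for all }\lambda\in\F_3^m\Big)\geq\mu(X)^{14^m}.\]
This follows from \cite[Lemma~1.10(c) and Theorem~1.11]{FY}, and rests on work of Fox--Lov\'asz and Fox--Pham related to the cap set theorem.

\begin{Theorem}
For all $k,t\geq2$, we have $R_3(t;k)\leq\twr_t(12k)\leq\twr_{t+3}(k)$.
\end{Theorem}

\begin{proof}
Give each nonzero vector the color of the point that it spans, and repeat the proof of Theorem~\ref{thm:step} with $m=R_3(t;k)$ and $M=14^m-1$.
The vectors $d_I$ with $I\neq\emptyset$ are replaced by the $3^m-1\leq M$ nontrivial linear combinations of $d_1,\dots,d_m$.
The span of $W$ and $v$ is now $W\cup(v+W)\cup(-v+W)$, and its nonzero vectors lie in $A_i$ because $A_i=-A_i$.
Nothing else changes.
Since $M\leq2^{4m}-1$, estimate~\eqref{eq:estimate} with $4m$ in place of $m$ gives $R_3(t+1;k)\leq2^{8kR_3(t;k)}$ for all $t\geq1$.
As $12k\leq2^{4k}$, the numbers $b_t=12kR_3(t;k)$ satisfy $b_{t+1}\leq2^{b_t}$, and $b_1=12k\leq\twr_4(k)$.
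\end{proof}

Each dimension costs us one exponential, because we count cubes of dimension $R_2(t;k)$ in order to use a single $t$-dimensional subspace of each.
In the integers, the bound of Sanders~\cite{Sanders} is doubly exponential in a power of the number of colors, whatever the dimension.
This suggests that the loss may be avoidable.

\begin{Question}
Is there an absolute constant $h$ such that, for each fixed $t$, we have $R_2(t;k)\leq\twr_h(k)$ for all sufficiently large $k$? If so, is there an elementary proof?
\end{Question}

\end{document}
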